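\documentclass[runningheads,a4paper,envcountsame,envcountsect]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*),font=\normalfont}
\numberwithin{equation}{section}

\spnewtheorem{assumption}[theorem]{Assumption}{\bfseries}{\rmfamily}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{expl}[theorem]{Example}{\bfseries}{\rmfamily}
\spnewtheorem{examples}[theorem]{Examples}{\bfseries}{\rmfamily}
\spnewtheorem{rem}[theorem]{Remark}{\bfseries}{\rmfamily}
\spnewtheorem{construction}[theorem]{Construction}{\bfseries}{\rmfamily}

\newcommand{\A}{\mathscr{A}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\KVec}{\mathsf{Vec}_K}
\newcommand{\Coalg}{\mathop{\mathsf{Coalg}}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\colim}{\mathop{\mathsf{colim}}}
\newcommand{\id}{\mathit{id}}
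\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\nxt}{{\bigcirc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\monoto}{\rightarrowtail}
\newcommand{\epito}{\twoheadrightarrow}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{Recursive Coalgebras Are Those with a Well-Founded Extensional Quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Recursive Coalgebras and Extensional Quotients}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Well-founded coalgebras are recursive, by Taylor's General Recursion Theorem. The converse is known for functors preserving inverse images and is false in general. We determine the exact relationship. For a functor preserving finite intersections, a coalgebra is parametrically recursive iff it is well-founded, and it is recursive iff its extensional quotient (its Mostowski collapse) is well-founded. This holds in all Grothendieck toposes and Grothendieck abelian categories, where moreover uniqueness of coalgebra-to-algebra morphisms implies their existence. For accessible functors it holds in every locally finitely presentable category with a simple initial object. Existence alone is equivalent to well-foundedness of the simple quotient. We also extend Trnkov\'a's hull from sets to Grothendieck toposes and Grothendieck abelian categories, which removes every hypothesis on the functor when algebras have injective carriers. In particular, we classify the recursive coalgebras of every endofunctor on sets and on vector spaces.
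\end{abstract}

\section{Introduction}

Which recursion schemes define a unique function? Is induction always the reason why they do? Coalgebras make these questions precise. A coalgebra $\alpha\colon A\to FA$ decomposes an input into arguments for recursive calls, and an algebra $e\colon FX\to X$ combines the results. The function being defined is a \emph{solution} $h\colon A\to X$ of the equation
\begin{equation}\label{eq:sol}
 h=e\cdot Fh\cdot\alpha .
\end{equation}
The coalgebra is \emph{recursive} if there is exactly one solution for every $e$, and \emph{parametrically recursive} if this remains true when $e$ may also read the input. It is \emph{well-founded} if it supports proofs by induction. For the power-set functor each of the three conditions says that a graph has no infinite path.

For other functors they differ. Let $FX$ be the set of formal integer combinations of elements of $X$. The equations
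\begin{equation}\label{eq:example}
 h(x)=e\bigl(h(y)-h(z)\bigr),\qquad h(y)=e\bigl(h(x)\bigr),\qquad h(z)=e\bigl(h(x)\bigr)
\end{equation}
describe a coalgebra in which every state lies on a cycle. Nevertheless they have a unique solution in every algebra. The last two equations force $h(y)=h(z)$, and then the first one reads $h(x)=e(0)$. Induction becomes available after states with equal right-hand sides have been merged. The main result of this paper is that such merging, repeated transfinitely, accounts for the whole difference between recursion and induction.

The subject began with Osius~\cite{osius}, who treated the power-object functor of a topos. Taylor~\cite{taylor96,taylor99} defined well-foundedness for general functors and proved the General Recursion Theorem, `well-founded $\Rightarrow$ recursive'. Ad\'amek, Milius and Moss~\cite{amm} proved it for functors preserving only monomorphisms; see also Taylor~\cite{taylor23}. In contrast, all converses that we know of concern functors preserving inverse images. Taylor~\cite{taylor96} obtained one from a subobject classifier. Ad\'amek, L\"ucke and Milius~\cite{alm} studied finitary set functors and showed that the converse can fail when inverse images are not preserved. Jeannin, Kozen and Silva~\cite{jks} treated polynomial functors on many-sorted sets. Two more converses appear in~\cite{amm}: one for vector spaces, and one for functors with a pre-fixed point on categories with universally smooth monomorphisms. The same hypothesis is used in the monograph~\cite{book} and in recent work on algorithms~\cite{auw} and on non-wellfounded proofs~\cite{kori}. Without it, Capretta, Uustalu and Vene~\cite{cuv06} gave ways of constructing recursive coalgebras. Schoen, Master and Kupke~\cite{smk} observed that a coalgebra is recursive iff the algebra it presents, when that exists, is initial. Neither work identifies recursiveness with an induction principle.

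We provide such an identification. For a functor preserving finite intersections on a Grothendieck topos or a Grothendieck abelian category, our results are summarized by the table below. A coalgebra $A$ has the stated number of solutions in every algebra iff the coalgebra in the corresponding entry is well-founded.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{l|c|c}
 & with parameter & without parameter\\ \hline
exactly one & $A$ & the extensional quotient of $A$\\
at most one & $A$ & the extensional quotient of $A$\\
at least one & $A$ & the simple quotient of $A$
\end{tabular}
\end{center}
The functor need not be accessible, and it need not have an initial algebra.

After the preliminaries in Section~\ref{S:prelim}, we study the extensional quotient in Section~\ref{S:ext}. The main theorem is Theorem~\ref{T:main}. It also covers posets and graphs and, for accessible functors, categories such as groups and monoids. Its key step is a description of the well-founded part of an extensional coalgebra $A$: this is the part on which the two copies of $A$ are merged in the extensional quotient of $A+A$ (Proposition~\ref{P:two}). The last row of the table is proved in Section~\ref{S:exist}. In Section~\ref{S:hull} we show that every endofunctor on a Grothendieck topos or Grothendieck abelian category agrees on injective objects with one preserving finite intersections. This extends the table to arbitrary endofunctors and algebras with injective carriers (Theorem~\ref{T:arbitrary}). For sets and vector spaces the restriction on algebras essentially disappears (Section~\ref{S:set}). There we also prove that preservation of inverse images is necessary for Taylor's converse. Finally, we solve the dual problem for all set functors, which Ad\'amek and Milius~\cite{am17} had solved for finitary ones.

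\section{Preliminaries}\label{S:prelim}

We use the axiom of choice and transfinite induction. For locally presentable categories and accessible functors see~\cite{ar}.

\subsection{The Base Category}

\begin{assumption}\label{A:main}
The category $\A$ is locally presentable, its filtered colimits commute with finite limits, and its initial object is \emph{simple}: every morphism $\bot_X\colon 0\to X$ is monic. Unless it is called \emph{arbitrary}, the functor $F\colon\A\to\A$ preserves finite intersections, i.e.\ pullbacks of pairs of monomorphisms.
\end{assumption}

Every locally finitely presentable category with a strict initial object or a zero object is such a category. It follows from the assumption that $\A$ is complete, cocomplete, well-powered and co-well-powered, and that it has (strong epi, mono)-factorizations~\cite[Ch.~1]{ar}. We write $\Sub(X)$ for the complete lattice of subobjects of $X$, $f^{-1}(s)$ for inverse images, and $\eq(f,g)$ for equalizers. A \emph{chain} is indexed by a nonzero ordinal, and a \emph{transfinite chain} by all ordinals.

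\begin{rem}\label{R:chains}
Since colimits of chains commute with finite limits, we have the following facts.
\begin{enumerate}
\item A natural transformation between chains with monic components has a monic colimit. In particular, the colimit injections of a chain of monomorphisms are monic, and a cocone of monomorphisms induces a monomorphism from the colimit. Together with the simplicity of $0$, this says that $\A$ has \emph{smooth} monomorphisms in the sense of~\cite{amm}.
\item Joins of chains in $\Sub(X)$ are colimits. They are preserved by inverse images, and thus by binary meets.
\end{enumerate}
Moreover, $m^{-1}(\bot)=\bot$ for monic $m$, since every monomorphism into $0$ is invertible.
\end{rem}

\begin{lemma}\label{L:eq}
The functor $F$ preserves monomorphisms, equalizers of pairs with a common left inverse, and regular monomorphisms.
\end{lemma}
\begin{proof}
For the first claim intersect a monomorphism with itself. If $u$ and $v$ have a common left inverse, then they are monic and $u\cdot x=v\cdot y$ implies $x=y$. Hence their equalizer is their pullback. The same applies to $Fu$ and $Fv$, which proves the second claim. The third one follows from $\eq(f,g)=\eq(\pair{\id,f},\pair{\id,g})$.\qed
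\end{proof}

\subsection{Injective Objects}

An object is \emph{injective} if morphisms into it extend along regular monomorphisms. We say that $\A$ has \emph{enough injectives} if every object is a regular subobject of an injective one. The two lemmas of this subsection are standard.

\begin{lemma}\label{L:fact}
If $\A$ has enough injectives, then every morphism is an epimorphism followed by a regular monomorphism.
\end{lemma}
\begin{proof}
Regular monomorphisms compose. Indeed, let $m=\eq(f,g)$ and $n=\eq(u,v)$ be composable. We may assume that $f,g$ have an injective codomain and extend them along $n$ to $f',g'$. Then $n\cdot m=\eq(\pair{u,f'},\pair{v,g'})$. Now write a morphism $h$ as $m\cdot p$, where $m$ is the equalizer of its cokernel pair. This is the least regular subobject through which $h$ factorizes. If $u\cdot p=v\cdot p$, then $m\cdot\eq(u,v)$ is another such subobject, so $u=v$.\qed
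\end{proof}

We say that $\A$ is of \emph{Grothendieck type} if it is a Grothendieck topos or a Grothendieck abelian category. Examples are sets, many-sorted sets, presheaves, nominal sets, and modules over a ring. These categories satisfy Assumption~\ref{A:main} and have the following properties (see~\cite{barr,johnstone,stenstrom}):
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item\label{G1} All monomorphisms are regular, and there are enough injectives.
\item\label{G2} The pushout of two monomorphisms is a pullback square of monomorphisms.
\item\label{G3} The join of two subobjects is their pushout over their intersection.
\end{enumerate}

\begin{lemma}\label{L:baer}
Let $\A$ be of Grothendieck type. For all sufficiently large regular cardinals $\lambda$, a colimit of a $\lambda$-chain of injective objects is injective.
\end{lemma}
\begin{proof}
Fix a set of generators, and let $M$ be the set of all subobjects of their quotients. Suppose that morphisms into $X$ extend along the members of $M$. Then $X$ is injective. Indeed, a morphism from a subobject of $Y$ to $X$ has by Zorn's Lemma a maximal extension, defined on $S\monoto Y$, say. If $Q\monoto Y$ is a quotient of a generator, we can extend from $S\wedge Q$ to $Q$, and then by~\ref{G3} to $S\vee Q$. So $Q\le S$ for all such $Q$, and $S=Y$. It remains to take $\lambda$ so large that the domains of the members of $M$ are $\lambda$-presentable.\qed
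\end{proof}

\subsection{Recursive and Well-Founded Coalgebras}

Colimits in the category $\Coalg F$ of coalgebras and homomorphisms are formed in $\A$. \emph{Subcoalgebras} and \emph{strong quotients} are represented by homomorphisms that are monic and strongly epic in $\A$, respectively. Since $F$ preserves monomorphisms, every homomorphism factorizes as a strong quotient followed by a subcoalgebra.

\begin{defn}
A \emph{solution} of a coalgebra $(A,\alpha)$ in an algebra $(X,e)$ is a coalgebra-to-algebra morphism, i.e.\ a morphism $h$ satisfying~\eqref{eq:sol}. A \emph{parametric solution} for $e\colon FX\times A\to X$ is a morphism $h\colon A\to X$ with $h=e\cdot\pair{Fh\cdot\alpha,\id_A}$. The coalgebra is \emph{(parametrically) recursive} if it has exactly one (parametric) solution for every $e$.
\end{defn}

Solutions can be precomposed with coalgebra homomorphisms and postcomposed with algebra homomorphisms.

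\begin{defn}[see \cite{amm,jacobs,taylor99}]
The \emph{next time operator} of $(A,\alpha)$ is the monotone map $\nxt s=\alpha^{-1}(Fs)$ on $\Sub(A)$. Its least fixed point $a^*$ is the \emph{well-founded part} of $A$, and $A$ is \emph{well-founded} if $a^*=\id_A$.
\end{defn}

Thus $a^*$ is the eventual value of the \emph{approximants}
\[
 a_0=\bot_A,\qquad a_{i+1}=\nxt a_i,\qquad a_j=\textstyle\bigvee_{i<j}a_i\quad\text{for limit ordinals $j$}.
\]
We rely on the following results.

\begin{theorem}[{\cite[Sects.~4--7]{amm}}]\label{T:amm}
For a monomorphism-preserving endofunctor on a complete and well-powered category with smooth monomorphisms:
\begin{enumerate}
\item Well-founded coalgebras are parametrically recursive, hence recursive.
\item Strong quotients of well-founded coalgebras are well-founded.
\item The well-founded part of a coalgebra is a well-founded subcoalgebra.
\item An initial algebra $(\mu F,\iota)$ yields a well-founded coalgebra $(\mu F,\iota^{-1})$.
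\end{enumerate}
\end{theorem}

Variants of the next lemma and remark also appear in~\cite{amm}.

\begin{lemma}\label{L:sub}
Let $f\colon(B,\beta)\to(A,\alpha)$ be a homomorphism. If $f$ is monic, or if $F$ preserves inverse images, then $f^{-1}(\nxt s)=\nxt f^{-1}(s)$ for all $s\in\Sub(A)$. Subcoalgebras of well-founded coalgebras are well-founded.
\end{lemma}
\begin{proof}
We have $f^{-1}\alpha^{-1}(Fs)=\beta^{-1}(Ff)^{-1}(Fs)=\beta^{-1}(F(f^{-1}(s)))$. For monic $f$, this and Remark~\ref{R:chains} show that $f^{-1}$ takes the approximants of $A$ to those of~$B$.\qed
\end{proof}

\begin{rem}\label{R:param}
Parametric solutions of $(A,\alpha)$ are precisely the solutions of the coalgebra $(A,\pair{\alpha,\id_A})$ for the functor $F(-)\times A$. This functor preserves finite intersections, and it is accessible if $F$ is. The two coalgebras have the same next time operator, because $\pair{\alpha,\id_A}^{-1}(Fs\times A)=\alpha^{-1}(Fs)$.
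\end{rem}

\section{The Extensional Quotient of a Coalgebra}\label{S:ext}

Following Osius~\cite{osius} and Taylor~\cite{taylor99}, we call a coalgebra \emph{extensional} if its structure is monic. Forcing a well-founded coalgebra to be extensional is the categorical form of Mostowski's collapse; see Taylor~\cite{taylor23}. We need this construction for all coalgebras, together with two variants of it. All three iterate the following step, a form of a lemma of Capretta et al.~\cite{cuv06}.

\begin{lemma}\label{L:step}
Let $\alpha=n\cdot p$ with $p\colon A\to B$ and $n\colon B\to FA$, and put $\beta=Fp\cdot n$. Then $p\colon(A,\alpha)\to(B,\beta)$ is a homomorphism. For every algebra $(X,e)$, precomposition with $p$ is a bijection from the solutions of $B$ to those of $A$.
\end{lemma}
\begin{proof}
Clearly $\beta\cdot p=Fp\cdot\alpha$. A solution $k$ of $B$ satisfies $k=e\cdot F(k\cdot p)\cdot n$, so it is determined by $k\cdot p$. Given a solution $h$ of $A$, put $k=e\cdot Fh\cdot n$. Then $k\cdot p=h$, and therefore $e\cdot Fk\cdot\beta=e\cdot Fh\cdot n=k$.\qed
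\end{proof}

\begin{construction}
An \emph{unfolding chain} of $(A,\alpha)$ is a transfinite chain of coalgebras $(E_i,\eps_i)$ obtained as follows. Start with $(E_0,\eps_0)=(A,\alpha)$. Given $E_i$, choose a factorization
\[
 \eps_i=\bigl(E_i\xrightarrow{\;p_i\;}E_{i+1}\xrightarrow{\;n_i\;}FE_i\bigr)\qquad\text{with $n_i$ monic},
\]
put $\eps_{i+1}=Fp_i\cdot n_i$, and take $p_i$ as the connecting homomorphism. At limit ordinals take colimits. We write $q_{ij}\colon E_i\to E_j$ for the connecting homomorphisms, and $q_j=q_{0j}$.
\end{construction}

\begin{lemma}\label{L:chain}
Every unfolding chain has the following properties.
\begin{enumerate}
\item\label{L:chain:1} For every algebra, precomposition with $q_j$ is a bijection from the solutions of $E_j$ to those of $A$.
\item\label{L:chain:2} If $\alpha$ is monic, then so are all $\eps_j$ and $q_{ij}$.
\item\label{L:chain:3} If all $p_i$ are epic, then some $p_i$ is invertible.
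\end{enumerate}
\end{lemma}
\begin{proof}
(1) Use induction on $j$. The successor step is Lemma~\ref{L:step}. For the limit step, a solution of a colimit of coalgebras is the same as a compatible family of solutions.

(2) Again use induction on $j$. If $\eps_j=n_j\cdot p_j$ is monic, then so are $p_j$ and $Fp_j\cdot n_j$. For a limit ordinal $j$, the $q_{ij}$ are monic by Remark~\ref{R:chains}. So is $\eps_j$, since it is induced by the cocone of monomorphisms $\eps_j\cdot q_{ij}=Fq_{ij}\cdot\eps_i$.

(3) All $q_i$ are epic. As $\A$ is co-well-powered, $q_{ij}$ is invertible for some $i<j$. Then the epimorphism $p_i$ has a left inverse.\qed
\end{proof}

\begin{defn}
The \emph{collapsing chain} of $A$ is the unfolding chain in which every $p_i$ is a strong epimorphism. By Lemma~\ref{L:chain}\ref{L:chain:3} it reaches an extensional coalgebra $E$ and is constant from there on. We call $q\colon A\epito E$ the \emph{extensional quotient} of $A$.
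\end{defn}

In $\Set$, each step merges the states $x,y$ with $\eps_i(x)=\eps_i(y)$.

\begin{lemma}\label{L:reflect}
Every homomorphism $f$ from $A$ to an extensional coalgebra $(B,\beta)$ factorizes through every $q_i$ of the collapsing chain.
\end{lemma}
\begin{proof}
We construct homomorphisms $f_i$ with $f_i\cdot q_i=f$. Given $f_i$, we have $\beta\cdot f_i=(Ff_i\cdot n_i)\cdot p_i$. The diagonal fill-in yields $f_{i+1}$ with $f_{i+1}\cdot p_i=f_i$ and $\beta\cdot f_{i+1}=Ff_i\cdot n_i=Ff_{i+1}\cdot\eps_{i+1}$. At limit ordinals use the colimit.\qed
\end{proof}

\begin{expl}\label{E:int}
The functor of formal integer combinations preserves finite intersections. The coalgebra behind~\eqref{eq:example} is given by $x\mapsto y-z$, $y\mapsto x$, $z\mapsto x$. It is not well-founded, since $\nxt\emptyset=\emptyset$. Its extensional quotient is the well-founded coalgebra $x\mapsto 0$, $y\mapsto x$.
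\end{expl}

An extensional coalgebra can be read as a partial algebra. The other two unfolding chains serve to complete it to a total one.

\begin{proposition}\label{P:embed}
Suppose that $F$ is accessible or that $\A$ has enough injectives. Then every extensional coalgebra has a monic solution in some algebra. In the second case the carrier of that algebra can be chosen injective.
\end{proposition}
\begin{proof}
Let $(A,\alpha)$ be extensional.

(1) Let $F$ preserve colimits of $\lambda$-chains, where $\lambda$ is an infinite regular cardinal. Take the unfolding chain with $p_i=\eps_i$ and $n_i=\id$. This is the familiar chain $A\to FA\to FFA\to\cdots$, cf.~\cite{smk}. For $i<j$ we have
\[
 q_{i+1,j+1}=\eps_j\cdot q_{i+1,j}=Fq_{i+1,j}\cdot F\eps_i=Fq_{ij}.
\]
Hence there is $e\colon FE_\lambda\to E_\lambda$ with $e\cdot Fq_{i\lambda}=q_{i+1,\lambda}$ for all $i<\lambda$. Then $e\cdot Fq_\lambda\cdot\alpha=q_{1\lambda}\cdot\alpha=q_\lambda$, and $q_\lambda$ is monic by Lemma~\ref{L:chain}\ref{L:chain:2}.

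(2) If $\A$ has enough injectives, take the unfolding chain given by the factorizations of Lemma~\ref{L:fact}. By Lemma~\ref{L:chain}, there is $i$ such that $\eps_i$ is a regular monomorphism, and $q_i$ is monic. Choose a regular monomorphism $m\colon E_i\monoto X$ with $X$ injective. Since $Fm$ is regular, we can extend $m$ first along $\eps_i$ and then along $Fm$. We obtain $e\colon FX\to X$ with $e\cdot Fm\cdot\eps_i=m$. So $m\cdot q_i$ is a monic solution of $A$.\qed
\end{proof}

\section{Recursiveness as an Induction Principle}\label{S:main}

To show that a coalgebra is not recursive, we look for an algebra in which it has two solutions. By Proposition~\ref{P:embed}, two homomorphisms into an extensional coalgebra will do. There is a universal candidate for such a pair, and we can compute its equalizer.

\begin{proposition}\label{P:two}
Let $(A,\alpha)$ be extensional, and suppose that $\bot_A$ is a regular monomorphism. If $q\colon A+A\epito C$ is the extensional quotient of $A+A$, then
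\[
 \eq(q\cdot\inl,\;q\cdot\inr)=a^*.
\]
\end{proposition}
\begin{proof}
Let $(E_i,\eps_i)$ be the collapsing chain of $A+A$. Consider the homomorphisms $u_i=q_i\cdot\inl$ and $v_i=q_i\cdot\inr$ from $A$ to $E_i$. By Lemma~\ref{L:reflect}, the codiagonal $A+A\to A$ factorizes through $q_i$. Hence $u_i$ and $v_i$ have a common left inverse, and $F$ preserves their equalizer by Lemma~\ref{L:eq}.

We prove by induction that $\eq(u_i,v_i)$ is the approximant $a_i$. For $i=0$, the regular monomorphism $\bot_A$ is the equalizer of its cokernel pair, which is $\inl,\inr$. For the successor step we use that $\eps_i=n_i\cdot p_i$ with $n_i$ monic:
\begin{align*}
 \eq(u_{i+1},v_{i+1})&=\eq(\eps_i\cdot u_i,\;\eps_i\cdot v_i)
 =\eq(Fu_i\cdot\alpha,\;Fv_i\cdot\alpha)\\
 &=\alpha^{-1}\bigl(\eq(Fu_i,Fv_i)\bigr)=\alpha^{-1}(Fa_i)=a_{i+1}.
\end{align*}
For a limit ordinal $j$, the pair $u_j,v_j$ is the colimit of the preceding pairs. Since colimits of chains commute with equalizers, $\eq(u_j,v_j)=\bigvee_{i<j}a_i=a_j$.\qed
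\end{proof}

\begin{theorem}\label{T:main}
Let $\A$ and $F$ satisfy Assumption~\ref{A:main} and one of the following:
\begin{enumerate}[label=(\alph*)]
\item $F$ is accessible;
\item $\A$ has enough injectives, and all $\bot_X$ are regular monomorphisms.
\end{enumerate}
Then the following hold for every coalgebra.
\begin{enumerate}
\item It is recursive iff its extensional quotient is well-founded.
\item It is parametrically recursive iff it is well-founded.
\item If all $\bot_X$ are regular, then it is (parametrically) recursive as soon as it has at most one (parametric) solution for every algebra. In case~(b) it suffices to test algebras with injective carriers.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $E$ be the extensional quotient of $(A,\alpha)$. By Lemma~\ref{L:chain}\ref{L:chain:1}, $A$ and $E$ have equally many solutions in each algebra. So if $E$ is well-founded, then $A$ is recursive by Theorem~\ref{T:amm}.

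Suppose that all $\bot_X$ are regular and that $E$ has at most one solution in every algebra (with injective carrier, in case~(b)). Let $q\colon E+E\epito C$ be the extensional quotient, and let $m$ be the monic solution of $C$ from Proposition~\ref{P:embed}. Both $m\cdot q\cdot\inl$ and $m\cdot q\cdot\inr$ are solutions of $E$. Hence $q\cdot\inl=q\cdot\inr$, and $E$ is well-founded by Proposition~\ref{P:two}. This proves (3) without parameters, and (1) in case~(b).

In case~(a), suppose that $E$ is recursive. An initial algebra $\mu F$ exists~\cite{a74}. Let $h$ be the solution of $E$ in it; this is a homomorphism to $(\mu F,\iota^{-1})$. Let $m$ be a monic solution of $E$ in some algebra $X$, and let $k\colon\mu F\to X$ be the algebra homomorphism. By uniqueness $k\cdot h=m$, so $h$ is monic. Thus $E$ is a subcoalgebra of a well-founded coalgebra, and it is well-founded by Lemma~\ref{L:sub}. This completes~(1).

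Finally, apply what we have proved to the coalgebra $(A,\pair{\alpha,\id_A})$ of Remark~\ref{R:param}. Its structure is monic, so it is its own extensional quotient. This gives (2) and the parametric half of (3).\qed
\end{proof}

\begin{examples}
Condition (b) holds in every category of Grothendieck type. It holds for posets, since complete lattices are injective. It also holds for graphs, i.e.\ sets with a binary relation: a graph becomes injective when we add a vertex with a loop and with edges to and from all other vertices. Case~(a) applies, for instance, to groups, monoids, convex sets and small categories.
\end{examples}

For functors preserving inverse images we recover the expected equivalence. We need neither a strict initial object nor a subobject classifier. In particular, the theorem of~\cite{amm} on vector spaces extends to modules over every ring.

\begin{corollary}\label{C:inv}
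If, in the situation of Theorem~\ref{T:main}, $F$ preserves inverse images, then every recursive coalgebra is well-founded.
\end{corollary}
\begin{proof}
Let $A$ be recursive, with collapsing chain $E_i$, and put $z_i=q_i^{-1}(\bot)$. Then $z_0=\bot$, and $z_j=\bigvee_{i<j}z_i$ for limit ordinals $j$, since colimits of chains commute with pullbacks. From $n_i\cdot q_{i+1}=Fq_i\cdot\alpha$ we get
\[
 z_{i+1}\le(n_i\cdot q_{i+1})^{-1}(F\bot)=\alpha^{-1}(Fq_i)^{-1}(F\bot)=\nxt z_i .
\]
Hence $q^{-1}(\bot)\le a^*$ for the extensional quotient $q\colon A\epito E$. By induction, using Lemma~\ref{L:sub} and Remark~\ref{R:chains}, we have $q^{-1}(s)\le a^*$ for every approximant $s$ of $E$. Since $E$ is well-founded, one of these is $\id_E$.\qed
\end{proof}

Recursive coalgebras also inherit the closure properties of well-founded ones.

\begin{corollary}
In the situation of Theorem~\ref{T:main}, subcoalgebras and strong quotients of recursive coalgebras are recursive. Every coalgebra has a largest recursive subcoalgebra, and this is its coreflection in the category of recursive coalgebras.
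\end{corollary}
\begin{proof}
By diagonal fill-in and colimits, a homomorphism $f\colon A'\to A$ induces homomorphisms $f_i\colon E'_i\to E_i$ between the collapsing chains. They satisfy $f_i\cdot q'_i=q_i\cdot f$ and $n_i\cdot f_{i+1}=Ff_i\cdot n'_i$. By the first equation, all $f_i$ are strongly epic if $f$ is. By the second one and Remark~\ref{R:chains}, all $f_i$ are monic if $f$ is. So the closure properties follow from those of well-founded coalgebras. Coproducts of recursive coalgebras are clearly recursive. Hence the join of all recursive subcoalgebras is recursive, and it contains the image of every homomorphism from a recursive coalgebra.\qed
\end{proof}

\begin{examples}\label{E:counter}
None of the hypotheses of Theorem~\ref{T:main} can simply be dropped. Each example below violates just one of them. The coalgebra is always carried by the terminal object $1$. Thus it is extensional, and parameters make no difference.
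\begin{enumerate}
\item \emph{The initial object.} For the identity functor on rings, the zero ring is a well-founded coalgebra, as it has no proper subobject. It has no solution in an algebra carried by $\mathbb Z$.

\item \emph{Finite intersections.} We use a set functor from~\cite{amm}. Let $F$ be constant with value $1+1$ on nonempty sets, let $F\emptyset=1$, and let $F$ map $\emptyset\to X$ to $\inl$ for nonempty $X$. The coalgebra $\inr\colon1\to F1$ has the unique solution $e\cdot\inr$ in every algebra $(X,e)$. But $\nxt\emptyset=\emptyset$.

\item \emph{Filtered colimits.} Take complete metric spaces with distances at most $1$ and nonexpanding maps. Let $FX=1+\frac12X$, where $\frac12X$ is $X$ with all distances halved. Every algebra is nonempty, so $\inr\colon1\to F1$ is recursive by Banach's fixed point theorem. Again $\nxt\emptyset=\emptyset$.

\item \emph{Conditions (a) and (b).} Let $\A$ consist of the sets $X$ with an involution $\sigma$ and a binary relation $\prec$ such that $\sigma x=x$ iff $x\prec x$, and at most one element has this property. We call that element the \emph{loop}. Morphisms preserve $\sigma$ and $\prec$. This is the category of models of a finitary Horn theory, so it is locally finitely presentable, and its initial object is empty.

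A \emph{path} in $X$ is a sequence $(x_i)_{i<j}$ of non-loops, of any ordinal length $j\ge0$, with $x_i\prec x_k$ for all $i<k<j$. Paths are injective, so they form a set. Let $FX$ consist of the pairs $(b,s)$ with $b\in\{0,1\}$ and $s$ a path, together with a loop $\infty$ if $X$ has a loop. The involution changes $b$. Put $(b,s)\prec(b,s')$ if $s$ is a proper initial segment of $s'$, and $t\prec\infty$ for all $t$. Let $Ff$ map $(b,s)$ to $(b,f\cdot s)$ if $f\cdot s$ avoids the loop, and everything else to $\infty$. Monomorphisms are injective and thus reflect the loop. A sequence is a path in an intersection iff it is a path in both subobjects. So $F$ preserves finite intersections.

Every algebra $(X,e)$ has a loop, for otherwise $x_j=e(0,(x_i)_{i<j})$ would define paths of every length. Hence there is exactly one morphism $1\to X$, and the coalgebra $\infty\colon1\to F1$ is recursive. Once more $\nxt\emptyset=\emptyset$.
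\end{enumerate}
\end{examples}

\section{Coalgebras with Solutions in All Algebras}\label{S:exist}

We have seen that uniqueness of solutions implies their existence. We now show that existence alone corresponds to well-foundedness of a further quotient. The \emph{simple quotient} of a coalgebra is the wide pushout of all its strong quotients. In $\Set$ it merges all behaviourally equivalent states. If $\mu F$ exists, it can serve as a test algebra, as in~\cite{alm,amm}. Our task is to find a substitute when it does not.

\begin{theorem}\label{T:exist}
Suppose that $F$ is accessible or that $\A$ is of Grothendieck type. The following are equivalent for a coalgebra $(A,\alpha)$:
\begin{enumerate}
\item it has a solution in every algebra;
\item it has a homomorphism to a well-founded coalgebra;
\item its simple quotient is well-founded.
\end{enumerate}
If $\A$ is of Grothendieck type, algebras with injective carriers suffice in (1).
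\end{theorem}
\begin{proof}
Clearly (3) implies (2). Given (2), the image of the homomorphism is a well-founded strong quotient of $A$, by Lemma~\ref{L:sub}. The simple quotient is a strong quotient of that image, so (3) holds. Also (2) implies (1) by Theorem~\ref{T:amm}. If $F$ is accessible, a solution in $\mu F$ yields (2).

It remains to derive (2) from (1) when $\A$ is of Grothendieck type. Choose an infinite regular cardinal $\lambda$ as in Lemma~\ref{L:baer} such that $A$ is $\lambda$-presentable.

\smallskip\noindent
(i) \emph{The test algebra.} We construct a $\lambda$-chain of injective objects $X_i$ with monic connecting morphisms $x_{ki}$, and monomorphisms $d_i\colon FX_i\monoto X_{i+1}$, such that
\begin{equation}\label{eq:d}
 d_i\cdot Fx_{ki}=x_{k+1,i+1}\cdot d_k\qquad\text{for all $k<i$}.
\end{equation}
If $i$ is $0$ or a limit ordinal, embed $\colim_{k<i}X_k$ into an injective object $X_i$. Given $X_i$, put $D_i=\colim_{k<i}FX_k$; thus $D_0=0$. The cocones $(Fx_{ki})_{k<i}$ and $(x_{k+1,i}\cdot d_k)_{k<i}$ induce monomorphisms $D_i\monoto FX_i$ and $D_i\monoto X_i$. Embed their pushout into an injective object $X_{i+1}$. This defines $d_i$ and $x_{i,i+1}$ satisfying~\eqref{eq:d}. By~\ref{G2}, they are monic and their intersection is $D_i$.

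The colimit $X$ of the chain, with injections $x_i$, is injective. We regard the $X_i$ as subobjects of $X$, and $FX_i$ and $D_i=\bigvee_{k<i}FX_k$ as subobjects of $FX$. By~\eqref{eq:d}, the morphisms $x_{i+1}\cdot d_i$ define a morphism $\bigvee_{i<\lambda}FX_i\to X$. Extend it to an algebra structure $e\colon FX\to X$. The restriction of $e$ to each $FX_i$ is monic.

\smallskip\noindent
(ii) We claim that
\begin{equation}\label{eq:rank}
 FX_j\wedge e^{-1}(X_i)\le D_i\qquad\text{for all $i\le j<\lambda$}.
\end{equation}
For $j=i$ this holds because $D_i$ is the intersection of $d_i$ and $x_{i,i+1}$. For $j>i$ we use induction on $j$. The left-hand side is contained in $FX_j\wedge e^{-1}(X_j)\le D_j=\bigvee_{i\le l<j}FX_l$. By Remark~\ref{R:chains}, it is therefore contained in $\bigvee_{i\le l<j}\bigl(FX_l\wedge e^{-1}(X_i)\bigr)\le D_i$.

\smallskip\noindent
(iii) Let $h$ be a solution of $A$ in $(X,e)$, and factorize it as $r\colon A\epito Q$ followed by $m\colon Q\monoto X$. Since $A$ is $\lambda$-presentable, $m\le X_j$ for some $j<\lambda$. Thus $e\cdot Fm$ is monic. The diagonal fill-in for $m\cdot r=(e\cdot Fm)\cdot(Fr\cdot\alpha)$ yields $\gamma\colon Q\to FQ$ with
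\[
 \gamma\cdot r=Fr\cdot\alpha\qquad\text{and}\qquad e\cdot Fm\cdot\gamma=m.
\]
So $r$ is a homomorphism to $(Q,\gamma)$, and we show that this coalgebra is well-founded. The morphism $g=Fm\cdot\gamma$ is monic and factorizes through $FX_j$. For $i\le j$, we use~\eqref{eq:rank}, Remark~\ref{R:chains} and preservation of finite intersections to obtain
\[
 m^{-1}(X_i)=g^{-1}\bigl(FX_j\wedge e^{-1}(X_i)\bigr)\le\bigvee_{k<i}g^{-1}(FX_k)=\bigvee_{k<i}\nxt m^{-1}(X_k).
\]
By induction on $i$, each of these subobjects lies in the well-founded part of $Q$. But $m^{-1}(X_j)=\id_Q$.\qed
\end{proof}

\begin{corollary}\label{C:exist}
In the situation of Theorem~\ref{T:exist}, a coalgebra with a parametric solution for every $e\colon FX\times A\to X$ is well-founded. If $\A$ is of Grothendieck type, injective objects $X$ suffice.
\end{corollary}
\begin{proof}
Apply the theorem to $F(-)\times A$. We obtain a homomorphism $f$ from $(A,\pair{\alpha,\id_A})$ to a well-founded coalgebra $(B,\beta)$. The second component of $\beta\cdot f$ is $\id_A$, so $f$ is monic. Now use Lemma~\ref{L:sub} and Remark~\ref{R:param}.\qed
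\end{proof}

\begin{expl}
For the functor of Example~\ref{E:int}, the coalgebra $y\mapsto y-z$, $z\mapsto z-y$ is extensional and not well-founded. Its simple quotient is the well-founded coalgebra $y\mapsto0$. So it has a solution in every algebra, but it is not recursive.
\end{expl}

\section{Arbitrary Endofunctors}\label{S:hull}

In this section $\A$ is of Grothendieck type. Trnkov\'a~\cite{trnkova} proved that a set functor can be made to preserve finite intersections by changing it only at the empty set. The empty set is the only non-injective set, and in this form her theorem extends to $\A$. We take the right Kan extension from the injective objects, which for additive functors is the zeroth right derived functor. Step~(2) below adapts Trnkov\'a's argument for nonempty intersections.

\begin{theorem}\label{T:hull}
For an arbitrary endofunctor $F$ on $\A$ there are an endofunctor $\bar F$ preserving finite intersections and a natural transformation $\eta\colon F\to\bar F$ which is invertible at all injective objects. If $F$ preserves finite intersections, then $\eta$ is invertible everywhere.
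\end{theorem}
\begin{proof}
The letters $I$ and $J$ denote injective objects. For a subobject $m\colon X\monoto I$ put
\[
 S(m)=\bigwedge\bigl\{\eq(Ff,Fg)\mid f,g\colon I\to J,\ f\cdot m=g\cdot m\bigr\}\quad\text{in $\Sub(FI)$}.
\]

(1) A \emph{family over $X$} with domain $T$ consists of morphisms $t_f\colon T\to FJ$, one for each $f\colon X\to J$, such that $Fk\cdot t_f=t_{k\cdot f}$ for all morphisms $k$ from $J$ to an injective object. Fix $m\colon X\monoto I$. For every family, $t_m$ factorizes through $S(m)$. It determines the family, because $t_f=Ff'\cdot t_m$ for any extension $f'$ of $f$ along $m$. Conversely, if $t\colon T\to FI$ factorizes through $S(m)$, then $t_f=Ff'\cdot t$ does not depend on the choice of $f'$, and this defines a family with $t_m=t$.

Hence there is a universal family $\pi_f\colon\bar FX\to FJ$, and $\pi_m$ represents $S(m)$ for every monomorphism $m\colon X\monoto I$. The equations $\pi_f\cdot\bar Fh=\pi_{f\cdot h}$ and $\pi_f\cdot\eta_X=Ff$ define a functor $\bar F$ and a natural transformation $\eta$. If $X$ is injective, then $S(\id_X)$ is all of $FX$. So $\pi_{\id_X}$ is invertible, and its inverse is $\eta_X$.

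(2) For subobjects $m,n$ of $I$ we have $S(m\wedge n)=S(m)\wedge S(n)$. The inequality $\le$ is clear. For the converse, let $f,g\colon I\to J$ agree on $m\wedge n$. By~\ref{G3} and injectivity of $J$, there is $k\colon I\to J$ which agrees with $f$ on $m$ and with $g$ on $n$. Then $Ff$, $Fk$ and $Fg$ agree on $S(m)\wedge S(n)$.

Given an object $Z$, choose $m\colon Z\monoto I$. For every subobject $s$ of $Z$, the morphism $\pi_m\cdot\bar Fs=\pi_{m\cdot s}$ represents $S(m\cdot s)$. Since $\pi_m$ is monic, it follows that $\bar F$ preserves monomorphisms and their finite intersections.

(3) Let $F$ preserve finite intersections, and let $m\colon X\monoto I$. By~\ref{G1}, $m=\eq(f,g)$ for some $f,g\colon I\to J$. By Lemma~\ref{L:eq}, $Fm$ is the equalizer of $F\pair{\id,f}$ and $F\pair{\id,g}$. As $I\times J$ is injective, $S(m)\le Fm$. Since $Fm=\pi_m\cdot\eta_X$, we conclude that $\eta_X$ is invertible.\qed
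\end{proof}

We call $\bar F$ the \emph{hull} of $F$. It depends only on the restriction of $F$ to the injective objects. So it is, up to isomorphism, the only extension of that restriction which preserves finite intersections. Every $F$-coalgebra $(A,\alpha)$ yields the $\bar F$-coalgebra $\bar A=(A,\eta_A\cdot\alpha)$.

\begin{theorem}\label{T:arbitrary}
Let $(A,\alpha)$ be a coalgebra for an arbitrary endofunctor on a category of Grothendieck type. With `always' meaning `for every algebra with an injective carrier', the following hold.
\begin{enumerate}
\item $\bar A$ is well-founded iff $A$ always has exactly one parametric solution, iff it always has at most one, iff it always has at least one.
\item The extensional quotient of $\bar A$ is well-founded iff $A$ always has exactly one solution, iff it always has at most one.
\item The simple quotient of $\bar A$ is well-founded iff $A$ always has at least one solution.
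\end{enumerate}
\end{theorem}
\begin{proof}
For injective $X$, the algebras $e\colon FX\to X$ correspond bijectively to the algebras $\bar e=e\cdot\eta_X^{-1}\colon\bar FX\to X$. By naturality, $\bar e\cdot\bar Fh\cdot\eta_A\cdot\alpha=e\cdot Fh\cdot\alpha$. So $A$ and $\bar A$ have the same solutions, and likewise the same parametric solutions. Now apply Theorems~\ref{T:main} and~\ref{T:exist} and Corollary~\ref{C:exist} to $\bar F$.\qed
\end{proof}

Under the standing hypothesis of~\cite{amm} on the functor, this has consequences for all algebras.

\begin{corollary}
Let $F$ preserve monomorphisms, but not necessarily intersections. A coalgebra $A$ has at most one solution in every algebra iff the extensional quotient of $\bar A$ is well-founded. If $\mu F$ exists, then $A$ is recursive iff, in addition, it has a homomorphism to $(\mu F,\iota^{-1})$.
\end{corollary}
\begin{proof}
Every algebra $(X,e)$ is a subalgebra of one with an injective carrier: choose $m\colon X\monoto I$ and extend $m\cdot e$ along $Fm$. So the first claim follows from Theorem~\ref{T:arbitrary}. For the second one, a solution in $\mu F$ yields a solution in every algebra.\qed
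\end{proof}

\section{Endofunctors on Sets and Vector Spaces}\label{S:set}

In the category $\KVec$ of vector spaces over a field $K$ all objects are injective. So $\bar F\cong F$, and every endofunctor preserves finite intersections. In $\Set$, the functor $\bar F$ is Trnkov\'a's hull, and an empty algebra exists only if $F\emptyset=\emptyset$. Since the empty coalgebra has all the properties in question, we obtain a complete classification.

\begin{corollary}
Let $F$ be an arbitrary endofunctor on $\KVec$, or an arbitrary endofunctor on $\Set$ with $F\emptyset\ne\emptyset$. Then Theorem~\ref{T:arbitrary} holds without any restriction on algebras. In particular, $A$ is parametrically recursive iff $\bar A$ is well-founded, and recursive iff the extensional quotient of $\bar A$ is well-founded. For a set functor with $F\emptyset=\emptyset$, only the empty coalgebra is recursive.
\end{corollary}

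\begin{rem}
Taylor's proof of his converse uses a single test algebra, which in $\Set$ has two elements. In general no bound on the size of test algebras is possible. For an infinite cardinal $\kappa$, let $FX$ consist of the injections $\kappa\to X$ and one more element $d$. Let $Ff$ map $s$ to $f\cdot s$ if this is injective, and everything else to $d$. Every coalgebra has exactly one solution in each algebra of size less than $\kappa$. But a coalgebra on $\kappa$ whose structure is injective and avoids $d$ is extensional and not well-founded, hence not recursive.
\end{rem}

We next determine the functors for which passing to the extensional quotient is unnecessary. For $U\subseteq X$ we regard $FU$ as a subset of $FX$.

\begin{theorem}\label{T:necessary}
Let $F$ be an endofunctor on $\KVec$, or a set functor preserving finite intersections with $F\emptyset\neq\emptyset$. Then the following are equivalent:
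\begin{enumerate}
\item every recursive coalgebra is well-founded;
\item every recursive coalgebra is parametrically recursive;
\item $F$ preserves inverse images.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{T:main} and Corollary~\ref{C:inv}, we need only show that (1) fails if (3) does. So let $f\colon X\to Y$, $S\subseteq Y$ and $t\in FX$ satisfy $Ff(t)\in FS$ and $t\notin FU$, where $U=f^{-1}(S)$. Note that $U\neq X$.

\emph{Sets.} Let $p\colon X\to\{0,1\}$ be the map with $p^{-1}(0)=U$. It is the composite of $f$ and a map sending $S$ to $0$, so $Fp(t)\in F\{0\}$. Define $n\colon\{0,1\}\to FX$ by choosing $n(0)\in F\emptyset$ and putting $n(1)=t$. The coalgebra $(\{0,1\},Fp\cdot n)$ is well-founded. Hence $(X,n\cdot p)$ is recursive by Lemma~\ref{L:step}. It is not well-founded, since $\nxt U=U$.

\emph{Vector spaces.} Let $g\colon X\to V=X/U$ be the quotient map. The map $f$ induces an embedding of $V$ into $Y/S$, and the image of $t$ in $F(Y/S)$ lies in $F0$. Thus $Fg(t)\in F0$. After subtracting an element of $F0\subseteq FU$ from $t$, we may assume that $Fg(t)=0$.

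Choose an infinite cardinal $\kappa\ge\dim V$, and let $p\colon X^{(\kappa)}\to V^{(\kappa)}$ be the direct sum of $\kappa$ copies of $g$. Let $t_k\in F(X^{(\kappa)})$ be the image of $t$ under the $k$-th injection. The space $V^{(\kappa)}$ has a basis $(b_k)_{k<\kappa}$, and we define a linear map $n$ by $n(b_k)=t_k$. Then $Fp\cdot n=0$, which is a well-founded coalgebra structure. So $(X^{(\kappa)},n\cdot p)$ is recursive by Lemma~\ref{L:step}.

We show that its proper subspace $W=\ker p=U^{(\kappa)}$ is a fixed point of $\nxt$. Clearly $W\subseteq\nxt W$. Let $a\in\nxt W$ and $p(a)=\sum_l c_lb_l$, so that $\sum_l c_lt_l\in FW$. Apply $F\pi_k$, where $\pi_k\colon X^{(\kappa)}\to X$ is the $k$-th projection. It maps $FW$ into $FU$ and $t_k$ to $t$. It maps all other $t_l$ to $0$, since the zero map on $X$ factorizes through $g$. Hence $c_kt\in FU$, so $c_k=0$ for all $k$, and $a\in W$.\qed
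\end{proof}

We finish with the dual of condition (2). An algebra $(X,e)$ is \emph{corecursive}~\cite{cuv09} if every coalgebra has exactly one solution in it. It is \emph{completely iterative}~\cite{milius} if $[e,\id_X]\colon FX+X\to X$ is corecursive for $F(-)+X$. Ad\'amek and Milius~\cite{am17} studied when the two notions coincide. They proved that for finitary set functors this happens precisely for those of the form $W\times(-)+Y$. Well-founded parts and a construction with two copies settle the general case.

\begin{theorem}
For an arbitrary set functor $F$, every corecursive algebra is completely iterative iff the map $[F\inl,F\inr]\colon FU+FV\to F(U+V)$ is surjective for all nonempty sets $U$ and $V$.
\end{theorem}
\begin{proof}
For an empty algebra the two notions coincide. So we may pass to the hull and assume that $F$ preserves finite intersections.

(1) Suppose that the condition holds, and let $(X,e)$ be corecursive. Given $\zeta\colon Z\to FZ+X$, let $Z^*$ be its well-founded part for $F(-)+X$. For $z\notin Z^*$ we have $\zeta(z)\in FZ\setminus FZ^*$, whence $\zeta(z)\in F(Z\setminus Z^*)$. Thus $Z$ is the coproduct of the well-founded coalgebra $Z^*$ and an $F$-coalgebra. The first summand has a unique solution by Theorem~\ref{T:amm}, and the second one by corecursiveness.

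(2) Suppose that $t\in F(U+V)$ lies neither in $FU$ nor in $FV$. Put
\[
 X=(\{0,1\}\times U)+(U\times V)+\{\infty\}.
\]
For $k\in\{0,1\}$ and $u\in U$, let $m_{k,u}\colon U+V\monoto X$ map $u'\in U$ to $(k,u')$ and $v\in V$ to $(u,v)$. Put $t_{k,u}=Fm_{k,u}(t)$. The image of $m_{k,u}$ meets that of any other of these maps in a subset of $m_{k,u}[U]$ or of $m_{k,u}[V]$. Since $F$ preserves finite intersections, the $t_{k,u}$ are pairwise distinct. For the same reason none of them lies in $FX'$, where $X'=(\{0,1\}\times U)+\{\infty\}$.

Define $e\colon FX\to X$ by $e(t_{k,u})=(k,u)$, with value $\infty$ elsewhere. Every solution in $(X,e)$ takes values in $X'$, and $e$ is constantly $\infty$ on $FX'$. So the constant map $\infty$ is the unique solution of every coalgebra, and $(X,e)$ is corecursive.

Now let $Z=U+(U\times V)$. Let $l_u\colon U+V\to Z$ be the identity on $U$ and map $v$ to $(u,v)$. Define $\zeta\colon Z\to FZ+X$ by $\zeta(u)=Fl_u(t)$ and $\zeta(u,v)=(u,v)\in X$. For $k=0,1$ put $h_k(u)=(k,u)$ and $h_k(u,v)=(u,v)$. Since $h_k\cdot l_u=m_{k,u}$, both $h_0$ and $h_1$ are solutions of $\zeta$. Hence $(X,e)$ is not completely iterative.\qed
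\end{proof}

\section{Conclusions}

For functors preserving finite intersections on a wide class of categories, parametric recursion is equivalent to induction, and plain recursion is equivalent to induction on the extensional quotient. Preservation of inverse images only ensures that well-foundedness passes back from this quotient to the coalgebra. On sets and vector spaces our classification covers all endofunctors. On other categories of Grothendieck type, the hull describes recursion into injective carriers. It does not describe recursion into all algebras for functors that fail to preserve monomorphisms, and that case remains open. So does the problem of finding an induction principle for categories such as complete metric spaces, where solutions also arise as limits of approximations.

\end{document}
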